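\documentclass[english]{amsart}
\usepackage{babel}
\usepackage{amsmath,amssymb}

\newcommand\sO{{\mathcal O}}
\newcommand\bP{{\mathbb P}}
\newcommand\bR{{\mathbb R}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Generically nef tangent bundles via Calabi-Yau hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A vector bundle on a projective manifold is called {\it generically nef} if it
is nef on general complete intersection curves of high degree. The basic example
is due to Miyaoka [Mi87a], [Mi87b]. We need only the following case of his
theorem:

\vskip .2cm \noindent
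{\it if $Z$ is a projective manifold with trivial canonical bundle, then
$\Omega^1_Z$ is generically nef.}
\vskip .2cm \noindent
Peternell [Pe08] studied the corresponding property of the tangent bundle. He
also introduced {\it sufficiently nef} bundles, for which the curves are
required to pass through a prescribed point. Both notions have ample versions,
see (2.1). His main result [Pe08, 1.4] reads as follows.

\begin{theorem} Let $X$ be a complex projective manifold.
\begin{enumerate}
\item If $-K_X$ is semi-ample, then $T_X$ is generically nef and sufficiently
nef.
\item If $-K_X$ is big and nef, then $T_X$ is generically ample and sufficiently
ample.
\item If $X$ is a rational surface, then $T_X$ is generically ample with respect
to a suitable ample divisor, and sufficiently ample.
\end{enumerate}
\end{theorem}

In (1) and (2) all polarizations $(H_1,\ldots,H_{n-1})$ are allowed. The purpose
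of this paper is to give a short proof of Theorem 1.1. It rests on one
observation, which needs only Bertini's theorem and the adjunction formula.

\begin{theorem} If $-K_X$ is semi-ample, then there is a projective manifold $Z$
with $K_Z \simeq \sO_Z$ and a surjective morphism $f: Z \to X$.
\end{theorem}

A quotient of $T_X$ defines a holomorphic form with values in a line bundle $L$,
and we pull this form back to $Z$. There Miyaoka's theorem shows that $L$ has
non-negative degree. If the degree is zero, Serre duality shows that the form
has no zeroes. The first fact gives generic nefness, and the second gives
sufficient nefness.

\vskip .2cm \noindent
Let us compare this with the earlier proofs. Peternell also quotes Miyaoka's
theorem, to settle the case $K_X \equiv 0$. His work lies in the case
$K_X \not\equiv 0$, where $X$ is uniruled and that theorem does not apply to
$X$. There he uses the minimal model program and the cone theorem for movable
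curves [BCHM10]. For sufficient nefness he needs in addition the
Beauville-Bogomolov decomposition and the structure theorem of [DPS96].

Generic nefness has since been proved whenever $-K_X$ is nef. Cao [Ca13] and
Guenancia [Gu16] treat the case $H_1 = \ldots = H_{n-1}$ by solving
Monge-Amp\`ere equations. Ou [Ou17] treats all polarizations, and obtains
generic ampleness if $X$ is moreover rationally connected. He constructs a
foliation and proves its leaves algebraic by the theorem of Campana-P\u{a}un
[CP19]. He then concludes by a theorem of Druel [Dr17], which comes from the
positivity of direct images of relative log canonical bundles. One could also
derive the inequality (4.1)(1) below from the orbifold version of Miyaoka's
theorem [CP15], but that version again rests on algebraicity of leaves and
positivity of direct images.

Theorem 1.2 removes the case $K_X \not\equiv 0$ altogether. Beyond Miyaoka's
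statement above and the Mehta-Ramanathan theorem, we use only textbook results.
We do not recover Ou's more general theorem, since the construction of $Z$ needs
sections of $-mK_X$.

\vskip .2cm \noindent
Several ideas are borrowed. Anti-canonical hypersurfaces in projective bundles
are a familiar source of Calabi-Yau fibrations, see e.g. [Mu06], and our
construction extends the classical double cover branched along a member of
$\vert -2K_X \vert$. We know of no earlier use of it for the present problem.
The step from degree zero to numerical triviality in (4.1) is as in [Ca13] and
[Ou17]. The duality argument in (4.1) goes back to Bogomolov [Bo74]; see
[LPT18, Theorem 1] for a much more general statement. Blowing up the given point
and perturbing the polarization is Peternell's idea [Pe08, 7.5 and 7.8], and so
is the use of a perturbed line for surfaces [Pe08, 5.10]. In both places we
replace the variation of Harder-Narasimhan filtrations by the elementary bound
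(2.7). No result of [Pe08] is used.

\section{Basic definitions}

Throughout, $X$ is a connected complex projective manifold of dimension $n$. For
a curve we have $T_X = -K_X$ and Theorem 1.1 is trivial, so we assume
$n \geq 2$. Line bundles are often written additively.

\begin{definition} Let $E$ be a vector bundle on $X$.
\begin{enumerate}
\item A {\it polarization} is a tuple $h = (H_1,\ldots,H_{n-1})$ of ample
divisors. For a line bundle $L$ we put
$L \cdot h = L \cdot H_1 \cdots H_{n-1}$. A curve is {\it MR-general} for $h$ if
it is the intersection of general members of the systems $\vert m_iH_i \vert$,
with $m_i \gg 0$.
\item $E$ is {\it $h$-generically nef (ample)} if it is nef (ample) on such a
curve. We omit $h$ if this holds for every polarization.
\item $E$ is {\it sufficiently nef (ample)} if for each $x \in X$ there is a
family of curves through $x$ which covers $X$, and whose general member $C$ is
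irreducible with $E \vert C$ nef (ample).
\end{enumerate}
\end{definition}

We state the results to be quoted. The first is [Mi87a, Corollary 8.6]. For the
second see [MR82, Theorem 6.1] and [Mi87b, section 3].

\begin{theorem}[Miyaoka] If $Z$ is a projective manifold with
$K_Z \simeq \sO_Z$, then $\Omega^1_Z$ is $h$-generically nef for every
polarization $h$ of $Z$.
\end{theorem}

\begin{theorem}[Mehta-Ramanathan] A torsion free sheaf which is slope
semi-stable for $h$ restricts to a semi-stable bundle on a curve which is
MR-general for $h$.
\end{theorem}

A line bundle with vanishing real first Chern class has a flat hermitian metric,
by the $\partial\bar\partial$-lemma. Conjugating harmonic forms therefore gives

\begin{theorem}[Hodge symmetry] Let $M$ be a line bundle on a projective
manifold $Y$ with $c_1(M) = 0$ in $H^2(Y,\bR)$. Then $\eta \mapsto [\bar\eta]$
is an anti-linear isomorphism $H^0(Y,\Omega^q_Y \otimes M) \to H^q(Y,M^*)$.
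\end{theorem}

\begin{notation} A {\it twisted form} on a vector bundle $E$ is a non-zero
morphism
$$ \omega: \textstyle\bigwedge^q E \to L, $$
where $q \geq 1$ and $L$ is a line bundle. For $E = T_X$ this is a non-zero
element of $H^0(X,\Omega^q_X \otimes L)$.
\end{notation}

The following criterion is standard.

\begin{lemma} If $L \cdot h \geq 0$ (resp. $L \cdot h > 0$) for all twisted
forms $\bigwedge^q E \to L$, then $E$ is $h$-generically nef (resp. ample).
\end{lemma}

\begin{proof} Consider the Harder-Narasimhan filtration of $E$ for $h$. Its
graded piece of smallest slope is a torsion free quotient $Q$ of $E$, say of
rank $q$. The assumption applies to $\bigwedge^q E \to \det Q$, so all graded
pieces have non-negative (resp. positive) slope. An MR-general curve $C$ avoids
their singularities, and by (2.3) they are semi-stable on $C$. A semi-stable
bundle of non-negative (resp. positive) degree on a curve is nef (resp. ample)
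[Ha71], and both properties are preserved by extensions.
\end{proof}

\begin{lemma} Given $E$ and $h$, there is an integer $c \geq 0$ such that
$L \cdot h \geq -c$ for all twisted forms $\bigwedge^q E \to L$.
\end{lemma}

\begin{proof} Choose $B$ ample such that all $\bigwedge^q E \otimes B$ are
spanned. Then $L + B$ has a non-zero section, so we may take $c = B \cdot h$.
\end{proof}

\section{Calabi-Yau hypersurfaces}

In this section we construct $Z$.

\begin{proof}[Proof of Theorem 1.2] Choose $m \geq 3$ such that $-mK_X$ is
spanned. Set
$$ V = \sO_X(-K_X) \oplus \sO_X^{\oplus (m-1)} $$
and let $p: P = \bP(V) \to X$ be the bundle of rank one quotients. Since
$\det V = -K_X$, we have
$$ -K_P = \sO_P(m) - p^*(K_X + \det V) = \sO_P(m). $$
The components of the surjection $p^*V \to \sO_P(1)$ are sections
$$ t_0 \in H^0(P,\sO_P(1) \otimes p^*K_X), \qquad
t_1, \ldots, t_{m-1} \in H^0(P,\sO_P(1)) $$
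without common zeroes. Hence $\sO_P(m)$ is spanned by the sections
$$ t_1^m, \ldots, t_{m-1}^m \quad \text{and} \quad p^*(s)\, t_0^m, \quad
s \in H^0(X,-mK_X). $$
By Bertini's theorem a general $Z \in \vert -K_P \vert$ is smooth, and
$K_Z \simeq \sO_Z$ by adjunction. Every fiber of $f = p \vert Z$ is a
hypersurface in $\bP_{m-1}$ or all of $\bP_{m-1}$, so it is non-empty and
connected. Thus $f$ is surjective and $Z$ is connected.
\end{proof}

\section{Twisted forms on the tangent bundle}

All the information we need about $T_X$ is contained in the next statement.

\begin{proposition} Assume that $-K_X$ is semi-ample. Let
$\omega: \bigwedge^q T_X \to L$ be a twisted form.
\begin{enumerate}
\item $L \cdot h \geq 0$ for every polarization $h$.
\item If $L \cdot h = 0$ for some $h$, then $c_1(L) = 0$ in $H^2(X,\bR)$ and
$\omega$ has no zeroes.
\item If $-K_X$ is also big, then $L \cdot h > 0$ for every $h$.
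\end{enumerate}
\end{proposition}

\begin{proof} Take $f: Z \to X$ as in Theorem 1.2, and put $d = \dim Z$ and
$M = f^*L$. Since $f$ is generically a submersion, the form
$$ \eta = f^*\omega \in H^0(Z,\Omega^q_Z \otimes M) $$
is not zero.

\vskip .2cm \noindent
(1) As $K_Z$ is trivial, $\eta$ is a non-zero morphism
$\Omega^{d-q}_Z \simeq \bigwedge^q T_Z \to M$. Let $C$ be MR-general for a
polarization $(A_1,\ldots,A_{d-1})$ of $Z$. Then $\eta \vert C \neq 0$, and
$\Omega^{d-q}_Z \vert C$ is nef by (2.2). So the image of $\eta \vert C$ is a
subsheaf of $M \vert C$ of non-negative degree, and therefore
$$ M \cdot A_1 \cdots A_{d-1} \geq 0. $$
By continuity this remains true for nef divisors $A_i$. Let $A$ be ample on $Z$
and let $F$ be a general fiber of $f$. Then
$$ 0 \leq f^*L \cdot f^*H_1 \cdots f^*H_{n-1} \cdot A^{d-n}
= (L \cdot h)\,(A^{d-n} \cdot F), $$
and the last factor is positive.

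\vskip .2cm \noindent
(2) For small rational $t$ of either sign, $H_1 + tL$ is ample. So (1) gives
$$ 0 \leq L \cdot (H_1 + tL) \cdot H_2 \cdots H_{n-1}
= t\, L^2 \cdot H_2 \cdots H_{n-1}, $$
whence $L^2 \cdot H_2 \cdots H_{n-1} = 0$. Let $S$ be a smooth surface cut out
by general members of very ample multiples of $H_2,\ldots,H_{n-1}$ (with $S = X$
if $n = 2$). On $S$ we have $L \cdot H_1 = L^2 = 0$, so $c_1(L \vert S) = 0$ by
the Hodge index theorem. By the Lefschetz hyperplane theorem
$H^2(X,\bR) \to H^2(S,\bR)$ is injective. Thus $c_1(L) = 0$.

Now (2.4) applies to $M$ and shows that $[\bar\eta] \in H^q(Z,M^*)$ is not zero.
Let $\sigma$ be a nowhere vanishing holomorphic $d$-form on $Z$. By Serre
duality $[\bar\eta]$ pairs non-trivially with some class in $H^{d-q}(Z,M)$. By
(2.4) again, this class is $[\bar\theta]$ for some
$\theta \in H^0(Z,\Omega^{d-q}_Z \otimes M^*)$. In other words,
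$$ \int_Z \sigma \wedge \bar\eta \wedge \bar\theta \neq 0. $$
Hence $\eta \wedge \theta$ is a non-zero section of the trivial bundle $K_Z$,
and so it vanishes nowhere. Then $\eta$ vanishes nowhere, and since $f$ is
surjective, the same is true of $\omega$.

\vskip .2cm \noindent
(3) Otherwise $c_1(L) = 0$ by (1) and (2), and $H^q(X,L^*) \neq 0$ by (2.4). But
$$ -L = K_X + (-K_X - L), $$
where $-K_X - L$ is big and nef. As $q \geq 1$, this contradicts the
Kawamata-Viehweg vanishing theorem [KM98, 2.64].
\end{proof}

If $-K_X$ is big and nef, then it is semi-ample by the base point free theorem
[KM98, 3.3], so (4.1)(3) applies. Thus (2.6) yields

\begin{corollary} If $-K_X$ is semi-ample, then $T_X$ is generically nef. If
$-K_X$ is big and nef, then $T_X$ is generically ample.
\end{corollary}

\section{Base points}

We turn to curves through a given point. Here the absence of zeroes in (4.1)(2)
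is what matters.

\begin{proposition} Let $E$ be a vector bundle on $X$ and $h$ a polarization.
Assume that every twisted form $\omega: \bigwedge^q E \to L$ satisfies one of
the following conditions:
\begin{enumerate}
\item[(a)] $L \cdot h > 0$;
\item[(b)] $L \cdot h = 0$ and $\omega$ has no zeroes.
\end{enumerate}
Then $E$ is sufficiently nef. If only {\rm (a)} occurs, then $E$ is sufficiently
ample.
\end{proposition}

\begin{proof} Fix $x \in X$ and let $\pi: \tilde X \to X$ be its blow-up, with
exceptional divisor $D$. After replacing the $H_i$ by multiples, all
$\pi^*H_i - D$ are ample. So for every integer $k \geq 1$ we have a polarization
$$ h_k = (k\pi^*H_1 - D, \ldots, k\pi^*H_{n-1} - D) $$
of $\tilde X$. Let $c$ be the constant of (2.7) for $\pi^*E$ and $h_1$, and put
$k = c+2$.

Consider a twisted form $\bigwedge^q \pi^*E \to \tilde L$ and write
$\tilde L = \pi^*L - aD$. Its restriction to
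$\tilde X \setminus D = X \setminus \{x\}$ extends, by Hartogs' theorem, to a
twisted form $\omega: \bigwedge^q E \to L$. If $a > 0$, then $\omega(x) = 0$.
Since $(-D)^n = -1$, we have
$$ \tilde L \cdot h_k = k^{n-1} (L \cdot h) - a
= \tilde L \cdot h_1 + (k^{n-1} - 1)(L \cdot h). $$
In case (a) the integer $L \cdot h$ is at least $1$, so
$\tilde L \cdot h_k \geq -c + k - 1 > 0$. In case (b) we have $a \leq 0$, so
$\tilde L \cdot h_k = -a \geq 0$.

Let $\tilde C$ be MR-general for $h_k$. By (2.6), $\pi^*E \vert \tilde C$ is
nef, and it is ample if only (a) occurs. Since $D \cdot h_k = 1$, the
irreducible curve $C = \pi(\tilde C)$ contains $x$. These curves sweep out a
dense subset of $X$, so the closure of their family in the Chow variety covers
$X$. Finally $\tilde C \to C$ is finite and surjective, hence $E \vert C$ is nef
(resp. ample).
\end{proof}

Together with (4.1) this gives

\begin{corollary} If $-K_X$ is semi-ample, then $T_X$ is sufficiently nef. If
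$-K_X$ is big and nef, then $T_X$ is sufficiently ample.
\end{corollary}

Corollaries 4.2 and 5.2 prove parts (1) and (2) of Theorem 1.1.

\section{Surfaces}

It remains to prove part (3).

\begin{theorem} Let $X$ be a smooth projective rational surface. Then $T_X$ is
$H$-generically ample for some ample divisor $H$, and $T_X$ is sufficiently
ample.
\end{theorem}

\begin{proof} Choose a birational map $g: \bP_2 \dashrightarrow X$. A general
line $l$ avoids the finitely many points where $g$ is not defined. The curves
$g(l)$ are irreducible and move in one algebraic family, so their common
numerical class $G$ is nef.

Let $\omega: \bigwedge^q T_X \to L$ be a twisted form. For general $l$, the form
$g^*\omega$ gives a non-zero morphism from the ample bundle
$\bigwedge^q T_{\bP_2} \vert l$ to $g^*L \vert l$. Hence $L \cdot G \geq 1$.

Now fix an ample divisor $A$ on $X$ and let $c$ be the constant of (2.7) for
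$T_X$ and $A$. Then $H = A + (c+1)G$ is ample, and $L \cdot H \geq 1$ for every
twisted form. We conclude by (2.6) and (5.1).
\end{proof}

\end{document}
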